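\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Koksma's exponents and uniform exponents\\ of algebraic power series.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}

\begin{document}

\maketitle

\begin{abstract}
We prove that Koksma's exponent $w_n^\ast$ and the uniform exponents $\widehat w_n$, $\widehat\lambda_n$ of a hyperquadratic power series over a finite field are rational for every $n\geq2$. For an arbitrary algebraic series we prove the same when $n=2$, and we show that $w_n^\ast$ is rational whenever it exceeds $2n-1$. In these cases this answers a question of Bell and Bugeaud.
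\end{abstract}

\section{Earlier results and our aims}

Let $q$ be a power of a prime $p$, and set
\[ R=\F_q[T],\qquad F=\F_q(T),\qquad K=\F_q((T^{-1})). \]
We extend the degree in $T$ to an algebraic closure $\overline K$ of $K$ and write $|x|=q^{\deg x}$. For $P\in R[X]$ we denote by $\hgt P$ the largest degree of a coefficient, and we put $H(P)=q^{\hgt P}$. The height $H(\alpha)$ of an element algebraic over $F$ is that of its minimal polynomial over $R$. Let $\xi\in K\backslash F$.

\begin{definition} \label{def:koksma}
\emph{Koksma's exponent} $w_n^\ast(\xi)$ is the supremum of those $w$ for which
\[ 0<|\xi-\alpha|\leq H(\alpha)^{-w-1} \]
has infinitely many solutions $\alpha\in K$ of degree at most $n$ over $F$.
\end{definition}

\begin{definition}
The \emph{uniform exponents} $\widehat w_n(\xi)$ and $\widehat\lambda_n(\xi)$ are the suprema of those $w$ and $\lambda$ for which the respective systems
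\[ H(P)\leq H,\quad 0<|P(\xi)|\leq H^{-w}
\qquad\text{and}\qquad
0<|y_0|\leq H,\quad \max_{1\leq i\leq n}|y_0\xi^i-y_i|\leq H^{-\lambda} \]
are solvable for all large $H$, in $P\in R[X]$ of degree at most $n$ and in $y_0,\ldots,y_n\in R$.
\end{definition}

For real algebraic numbers the corresponding exponents are given by the Subspace Theorem. In $K$ already Roth's theorem fails, as Mahler's example \cite{mahler49} shows, and it is unclear which numbers occur as exponents of algebraic series. Most of the examples studied so far belong to the following class.

\begin{definition}
A series $\xi\in K\backslash F$ is \emph{hyperquadratic} if, for some $e\geq1$, it is the image of $\xi^{p^e}$ under a fractional linear transformation from $\GL_2(F)$.
\end{definition}

De Mathan \cite{demathan} proved that the exponent $w_1^\ast$ of a hyperquadratic series is rational. Schmidt \cite{schmidt} and Thakur \cite{thakur} showed that every rational value greater than $1$ occurs. Ooto \cite{ooto} extended this to higher degrees: for each rational $w>2n-1$ there is an algebraic $\xi$ with $w_n^\ast(\xi)=w$. Higher degree approximation to a particular quartic series was studied by Bugeaud and Han \cite{bugeaud_han}.

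Bell and Bugeaud \cite[Problem 6.3]{bell_bugeaud} asked whether $w_n^\ast(\xi)$ is an algebraic number for every algebraic $\xi$. They also observed that nothing was known about the uniform exponents of algebraic series. Koksma's exponent is not determined by how small $P(\xi)$ can be, since one also needs $P'(\xi)$ to be large. Indeed, Ayadi and Ooto found algebraic series for which it is less than Mahler's exponent $w_n$ (see \cite[Section 6]{bell_bugeaud}).

Our aim is to show that all three exponents are rational for every hyperquadratic series in every degree, and for every algebraic series in degree two. For $w_n^\ast$ we also cover the whole range of Ooto's theorem. We do not settle the question of Bell and Bugeaud in full; Section \ref{sec:remaining} says what is left.

\section{Statement of the main theorem}

\begin{theorem} \label{t:main}
Let $\xi\in K\backslash F$ be algebraic over $F$, and let $n\geq2$.

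\textup{(i)} If $\xi$ is hyperquadratic, or if $n=2$, or if $\xi$ has degree at most $n+1$, then $w_n^\ast(\xi)$, $\widehat w_n(\xi)$ and $\widehat\lambda_n(\xi)$ are rational.

\textup{(ii)} If $w_n^\ast(\xi)>2n-1$, then $w_n^\ast(\xi)$ is rational.
\end{theorem}

The proof is written in the language of the parametric geometry of numbers of Schmidt and Summerer \cite{schmidt_summerer} (for function fields see \cite{roy_waldschmidt}). We first show that the successive minima have a limit when the parameters are dilated by powers of $p$. This limit is an analogue of the strong Harder--Narasimhan polygon of a vector bundle (see Langer \cite{langer}). Each exponent is then an extremal value, attained at a point where several limit minima may coincide. The main step, Lemma \ref{l:balanced}, controls such coincidences at irrational points.

\section{Corollaries}

\begin{corollary}
For $n\geq2$, a real number greater than $2n-1$ is a value of $w_n^\ast$ at an algebraic series if and only if it is rational.
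\end{corollary}

\begin{proof}
Combine Theorem \ref{t:main}(ii) with Ooto's theorem quoted above.
\end{proof}

\begin{corollary}
If $\xi\in K\backslash F$ has degree at most $4$, then $w_n^\ast(\xi)$, $\widehat w_n(\xi)$, $\widehat\lambda_n(\xi)$ are rational for all $n\geq2$.
\end{corollary}

\begin{proof}
Either $n=2$, or the degree of $\xi$ is at most $n+1$.
\end{proof}

\section{Roots and derivatives}

We write $P(X+Y)=\sum_jP_j(X)Y^j$, so that $P_0=P$ and $P_1=P'$. Polynomials in this Section lie in $R[X]$ and have degree at most $n$.

\begin{lemma} \label{l:roots}
Let $n\geq1$ and let $\xi\in K$ be algebraic of degree greater than $n$. Then
\begin{equation} \label{eq:kappa}
w_n^\ast(\xi)+1=\limsup_{\hgt P\to\infty}\frac{\deg P_1(\xi)-\deg P(\xi)}{\hgt P}\,.
\end{equation}
The value of $w_n^\ast(\xi)$ does not change if $\alpha$ is allowed to lie in $\overline K$.
\end{lemma}

The last assertion, and the idea of splitting a polynomial into $p$-th powers, are taken from \cite{bell_bugeaud}.

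\begin{proof}
For non-constant $P$ set
\[ \rho(P)=\max_{j\geq1}\frac{\deg P_j(\xi)-\deg P(\xi)}{j}\,. \]
By the Newton polygon, the distance from $\xi$ to the nearest root of $P$ is $q^{-\rho(P)}$. Call $P$ \emph{simple} if the maximum is attained only at $j=1$. In that case the nearest root lies in $K$.

Suppose that $\rho=\rho(P)>0$ is attained at some $j\geq2$. Then
\begin{equation} \label{eq:newton}
\deg P_j(\xi)-\deg P_i(\xi)\geq(j-i)\rho\qquad(0\leq i<j).
\end{equation}
If $p\nmid j$, then $G=P_{j-1}$ has $G'=jP_j$. Hence $\rho(G)\geq\rho$ and $\hgt G\leq\hgt P$.

If $j=pm$, write $P=\sum_{0\leq i,l<p}X^iT^l(G^{il})^p$ with $G^{il}\in R[X]$. For each $t\geq0$ the vector $(P_{pt+i}(\xi))_{0\leq i<p}$ is the image of the vector
\[ \Big(\sum_lT^lG^{il}_t(\xi)^p\Big)_{0\leq i<p} \]
under a fixed invertible matrix. The non-zero terms of each sum have distinct degrees modulo $p$. Therefore
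\[ \max_{0\leq i<p}\deg P_{pt+i}(\xi)=p\max_{i,l}\deg G^{il}_t(\xi)+O(1). \]
By \eqref{eq:newton}, the left side for $t=m$ exceeds that for $t=0$ by at least $(pm-p+1)\rho\geq m\rho$. Choosing $G=G^{il}$ with the largest $\deg G_m(\xi)$, we get $\rho(G)\geq\rho/p-O(1)$ and $\hgt G\leq\hgt P/p$.

In both cases $G$ is non-constant and has smaller degree in $X$ than $P$. So if $\rho(P)$ is large, at most $n$ steps lead to a simple polynomial, whose $\rho$ and height tend to infinity with $\rho(P)$. It follows that $\limsup\rho(P)/\hgt P$, which is at least $2$ by Dirichlet's theorem, can be computed over simple polynomials alone.

This upper limit is clearly not less than either side of \eqref{eq:kappa}, for either version of $w_n^\ast$. For simple $P$ we have $\rho(P)=\deg P_1(\xi)-\deg P(\xi)$, and the nearest root lies in $K$ and has height at most $H(P)$. This gives the reverse inequalities.
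\end{proof}

\section{Limit minima} \label{sec:limit}

All our norms are written additively. Let $A\in\GL_d(K)$. For $\tau\in\R^d$ and $\vec x\in K^d$ set
\[ \|\vec x\|_\tau=\max_i\big(\deg(A\vec x)_i-\tau_i\big). \]
Mahler's theorem \cite{mahler41}, which holds over any constant field and for real weights, states that $R^d$ has a basis $\vec v_1,\ldots,\vec v_d$ with
\begin{equation} \label{eq:mahler}
\Big\|\sum_jc_j\vec v_j\Big\|_\tau=\max_j\big(\deg c_j+L_j(\tau)\big)\quad(c_j\in K),\qquad
\sum_jL_j(\tau)=\deg\det A-\sum_i\tau_i.
\end{equation}
Here $L_1(\tau)\leq\ldots\leq L_d(\tau)$ are the successive minima of $R^d$. A basis with the first property is called \emph{orthogonal}, and such a basis of $R^d$ is called \emph{reduced}. The exterior products of the $\vec v_j$ are orthogonal for the norm $\max_I(\deg(A\vec X)_I-\tau_I)$ on $\bigwedge^rK^d$, where $\tau_I=\sum_{i\in I}\tau_i$. The dual basis is orthogonal for the dual norm.

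Assume now that the entries of $A$ are algebraic over $F$. Lying in $K$, they are separable over $F$. Take a finite Galois extension $E\subset\overline K$ of $F$ which contains them. Enlarging its constant field $k$, we may suppose that all the places of $E$ above infinity have residue field $k$. Let $S$ be the set of these places, let $\cO$ be the integral closure of $R$ in $E$, and let $N=[E:k(T)]$. \emph{From now on $Q$, $Q'$, $Q_0$ denote powers of $\#k$.}

For $w\in S$ choose an automorphism $\sigma$ of $E/F$ such that $\deg_w=\deg\circ\,\sigma$ belongs to $w$, and put $A_w=\sigma^{-1}A$. This matrix does not depend on the choice of $\sigma$, because $A$ has entries in $K$. The formula
\begin{equation} \label{eq:normE}
\|\vec x\|_\tau=\max_{w\in S}\max_i\big(\deg_w(A_w\vec x)_i-\tau_i\big)
\end{equation}
extends our norm from $F^d$ to a Galois invariant norm on $E^d$. Expand $\vec x\in\cO^d$ in a fixed $R$-basis of $\cO$. Its \emph{components}, which belong to $R^d$, are fixed linear combinations of the conjugates of $\vec x$. Hence
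\begin{equation} \label{eq:components}
\text{each component of }\vec x\text{ has norm at most }\|\vec x\|_\tau+O(1),
\end{equation}
uniformly in $\tau$.

We are going to treat the entries of the $A_w$ as constants. Let $\Omega$ be a second copy of $E$, and set $\tO=\cO\otimes_k\Omega$. This is the coordinate ring of a smooth geometrically connected curve over $\Omega$. Denote its field of fractions by $\tE$. Each $\deg_w$ extends to $\tE$ so as to vanish on $\Omega^\times$. Consider the ring homomorphisms
\[ \theta_Q:\tO\to E,\qquad a\otimes b\mapsto a^Qb. \]
For fixed $f\in\tO$ the elements $\theta_Qf$ have a common denominator in $R$.

For a non-zero ideal $\ga$ of $\cO$ (or of $\tO$), let $\nu(\ga)$ be its codimension over $k$ (or over $\Omega$) divided by $N$. Extend $\nu$ additively to fractional ideals. By the product formula, $\nu$ of a principal ideal $(f)$ is the mean of the $\deg_wf$, $w\in S$.

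\begin{lemma} \label{l:specialization}
\textup{(i)} If $f\in\tE^\times$, then for large $Q$ the element $\theta_Qf$ is defined and non-zero, and $\deg_w\theta_Qf=Q\deg_wf+O(1)$ for each $w\in S$.

\textup{(ii)} Let $f_1,\ldots,f_m$ generate a non-zero fractional ideal $\ga$ of $\tO$, and let $\ga_Q$ be the fractional ideal of $\cO$ generated by the $\theta_Qf_i$. Then $\nu(\ga_Q)/Q\to\nu(\ga)$.
\end{lemma}

\begin{proof}
(i) It suffices to treat $f=\sum a_i\otimes b_i\in\tO$ with all $b_i\neq0$. Since $w$ has residue field $k$, we may assume that the $\deg_wa_i$ are distinct. Then the term with the largest $\deg_wa_i$ dominates in $f$, and for large $Q$ it also dominates in $\sum a_i^Qb_i$.

(ii) By the Riemann--Roch theorem $\ga$ contains an element $g\neq0$ with $\nu((g))\leq\nu(\ga)+c$, where $c$ depends only on $E$. Up to a fixed denominator, $\theta_Qg$ lies in $\ga_Q$. So (i) gives $\limsup\nu(\ga_Q)/Q\leq\nu(\ga)+c$. Applying this to high powers of $\ga$, generated by products of the $f_i$, we get rid of $c$. The same bound holds for $\gb=\ga^{-1}$. Finally, $\ga_Q\gb_Q$ has bounded denominator, so $\nu(\ga_Q)\geq-\nu(\gb_Q)-O(1)$. This is the required lower bound.
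\end{proof}

\begin{lemma} \label{l:limit}
\textup{(i)} The limits $\Lambda_j(\tau)=\lim_{Q\to\infty}L_j(Q\tau)/Q$ exist, uniformly on bounded sets.

\textup{(ii)} Let $\Lambda_r(\tau)<\Lambda_{r+1}(\tau)$ or $r=d$. Let $\vec X_Q=\vec v_1\wedge\ldots\wedge\vec v_r$, where the $\vec v_j$ form a reduced basis for $Q\tau$. Then the limits
\[ c_I=\lim_{Q\to\infty}\deg(A\vec X_Q)_I/Q \]
exist and lie in $\Q\cup\{-\infty\}$. They are locally constant in $\tau$, and
\begin{equation} \label{eq:partial}
\Lambda_1(\tau)+\ldots+\Lambda_r(\tau)=\max_I(c_I-\tau_I).
\end{equation}
\end{lemma}

\begin{proof}
(i) Define a norm on $\tE^d$ by \eqref{eq:normE} with $A_w$ replaced by the constant matrix $1\otimes A_w$. The $\Omega[T]$-module $\tO^d$ is free of rank $Nd$. The sum of the completions $\tE_w^d$ has an orthogonal basis over $\Omega((T^{-1}))$ which does not depend on $\tau$: it consists of the columns of $(1\otimes A_w)^{-1}$ multiplied by powers of a uniformizer. By Mahler's theorem, the $Nd$ minima of $\tO^d$ therefore sum to $-N\sum\tau_i$ plus a constant. Choosing $\vec x_j$ among the first $N(j-1)+1$ vectors of a reduced basis, we obtain $\tE$-independent $\vec x_1,\ldots,\vec x_d\in\tO^d$ whose norms $\mu_1\leq\ldots\leq\mu_d$ satisfy
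\[ \sum_j\mu_j\leq c-\sum_i\tau_i, \]
with $c$ independent of $\tau$.

Fix $\tau$. By Lemma \ref{l:specialization}(i), for large $Q$ the vectors $\theta_Q\vec x_j$ are independent over $E$, and
\[ \|\theta_Q\vec x_j\|_{Q\tau}=Q\mu_j+O(1). \]
Clearing their common denominator and using \eqref{eq:components}, we get $L_j(Q\tau)\leq Q\mu_j+O(1)$. Together with \eqref{eq:mahler} this shows that
\begin{equation} \label{eq:squeeze}
\text{all limit points of }L_j(Q\tau)/Q\text{ lie in }[\mu_j-c,\mu_j].
\end{equation}
Applying \eqref{eq:squeeze} to $Q_0\tau$, we see that these limit points differ by at most $c/Q_0$, for every $Q_0$. So the limit exists. The convergence is uniform on bounded sets, since $L_j$ is $1$-Lipschitz for the sup-norm.

(ii) The case $r=d$ is trivial. Otherwise take $Q_0$ with $Q_0(\Lambda_{r+1}(\tau)-\Lambda_r(\tau))>c$, and construct the $\vec x_j$ for the point $Q_0\tau$. By \eqref{eq:squeeze} we have $\mu_r<Q_0\Lambda_{r+1}(\tau)$. So for large $Q$ the components of $\theta_Q\vec x_1,\ldots,\theta_Q\vec x_r$, with denominators cleared, have norm less than $L_{r+1}(QQ_0\tau)$. They therefore lie in the span of the first $r$ reduced vectors. With $\vec X=\vec x_1\wedge\ldots\wedge\vec x_r$ this means that
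\[ \theta_Q\vec X=\lambda_Q\vec X_{QQ_0},\qquad\lambda_Q\in E^\times. \]
The coordinates of $\vec X_{QQ_0}$ are coprime in $R$, so those of $\theta_Q\vec X$ generate the ideal $(\lambda_Q)$. By Lemma \ref{l:specialization}(ii), $\nu((\lambda_Q))/Q$ has a rational limit. Further, for every $w\in S$,
\[ \deg_w\theta_Q\big((1\otimes A_w)\vec X\big)_I=\deg_w\lambda_Q+\deg(A\vec X_{QQ_0})_I. \]
Average over $w$ and use Lemma \ref{l:specialization}(i). This shows that $c_I$ exists and is rational or $-\infty$.

For $\tau'$ near $\tau$ and large $Q$, the first $r$ reduced vectors for $Q\tau'$ and for $Q\tau$ span the same module. So $c_I$ is locally constant. Finally, \eqref{eq:partial} holds because the norm of $\vec X_Q$ is $\sum_{j\leq r}L_j(Q\tau)$.
\end{proof}

Notice that $\Lambda_j$ is continuous, that it does not increase with any $\tau_i$, and that $\Lambda_j(Q\tau)=Q\Lambda_j(\tau)$.

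\section{Balanced points}

We call a function \emph{piecewise rational} if it is a $\Q$-linear combination of maxima of finitely many affine functions with rational coefficients. We shall repeatedly use the following obvious fact.

\medskip\noindent
$(\ast)$ Let $\Pi$ be the smallest rational affine subspace containing a given point. Near this point, the restriction to $\Pi$ of a piecewise rational function is affine with rational coefficients. If this restriction vanishes at the point, it vanishes identically near it.
\medskip

A \emph{block} at $\tau$ is a maximal set $J=\{r'+1,\ldots,r\}$ of indices with the same $\Lambda_j(\tau)$. By Lemma \ref{l:limit} the mean
\[ \Lambda_J=\frac1{\#J}\sum_{j\in J}\Lambda_j \]
is piecewise rational near $\tau$. We say that $J$ is \emph{balanced} at a point $\tau'$ if $\Lambda_{r'+1}(\tau')=\Lambda_r(\tau')$.

By the \emph{Taylor matrix} of $\xi$ we mean the matrix of size $d=n+1$ which sends the coefficient vector of $P$ to $(P_0(\xi),\ldots,P_n(\xi))$. Its determinant is $1$.

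\begin{lemma} \label{l:balanced}
Let $\tau(s)=\tau^0+s\tau^1$ with $\tau^0,\tau^1\in\Q^d$, let $s_0$ be irrational, and let $J$ be a block at $\tau(s_0)$. Suppose that one of the following holds:

\textup{(a)} $\#J\leq2$;

\textup{(b)} $A$ is the Taylor matrix of a hyperquadratic series, and $\tau_1(s_0)\leq\ldots\leq\tau_d(s_0)$.

\noindent
Then on each side of $s_0$ there are $s$ arbitrarily close to $s_0$ such that $J$ is balanced at $\tau(s)$.
\end{lemma}

In case (b) we use the finiteness of a bounded family of bundles over a finite field. This is the principle behind the periodicity theorem of Lange and Stuhler \cite{lange_stuhler} and the $p$-fractals of Monsky and Teixeira \cite{monsky_teixeira}.

\begin{proof}
(a) We may assume that $J=\{r-1,r\}$. Suppose that $\Lambda_{r-1}<\Lambda_r$ on an open interval of the line with endpoint $s_0$. The numbers $c_I$ with $\#I=r-1$ are constant on this interval. By \eqref{eq:partial} and continuity, $\Lambda_r-\Lambda_{r-1}$ then agrees with a piecewise rational function on a closed one-sided neighbourhood of $s_0$. It vanishes at $s_0$, so by $(\ast)$ it vanishes near $s_0$. This is a contradiction.

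(b) \emph{Step 1: constant matrices.} All the conjugates of $\xi$ satisfy the same equation $X=\gamma(X^{p^e})$, with $\gamma\in\GL_2(F)$. Their cross-ratios are therefore fixed by the $p^e$-th power map. So, after enlarging $k$, there is a fractional linear map $g(X)=(aX+b)/(a'X+b')$ over $E$ which takes every conjugate of $\xi$ into $k$.

The Taylor coefficients of $(a'X+b')^nP(g(X))$ at a conjugate $\xi'$ are obtained from those of $P$ at $g(\xi')$ by an invertible lower triangular matrix. When $\tau_1\leq\ldots\leq\tau_d$, such a matrix changes the norm by $O(1)$, uniformly in $\tau$. By $(\ast)$ these inequalities hold for $\tau(s)$ with $s$ near $s_0$. Hence, after a fixed change of basis in $E^d$, the norm \eqref{eq:normE} becomes $\max_w\|\vec x\|_{w,\tau}+O(1)$, where
\[ \|\vec x\|_{w,\tau}=\max_i\big(\deg_w(B_w\vec x)_i-\tau_i\big),\qquad B_w\in\GL_d(k). \]

By a \emph{normed module} we mean a finitely generated projective $\cO$-module $M$ together with a norm on each $M\otimes E_w$, $w\in S$, admitting an orthogonal basis. Its minima are defined by means of $E$-independent vectors and the largest of these norms. Let $\mu_j(\tau)$ be the minima of $\cO^d$ with the norms $\|\cdot\|_{w,\tau}$. By \eqref{eq:components} we have $\mu_j=L_j+O(1)$. Raising coordinates to the $Q$-th power gives $\mu_j(Q\tau)\leq Q\mu_j(\tau)$, whence $\Lambda_j\leq\mu_j$. The sums over $j$ of the two sides differ by $O(1)$. So, uniformly for $\tau_1\leq\ldots\leq\tau_d$,
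\begin{equation} \label{eq:uniform}
\mu_j(\tau)=\Lambda_j(\tau)+O(1).
\end{equation}

\emph{Step 2: the block as a normed module.} Let $W'_Q\subset W_Q\subset E^d$ be spanned by vectors realizing the first $r'$ and the first $r$ minima at $Q\tau(s_0)$. By \eqref{eq:uniform}, for $Q\geq Q_0$ these spaces are well defined, and they play the same role for all $s$ in a fixed neighbourhood of $s_0$. The space $W_{QQ'}$ is spanned by the $Q'$-th powers of the vectors of $W_Q$. Indeed, for $Q'=\#k$ the powers of the minimal vectors have norm less than $\mu_{r+1}(QQ'\tau(s_0))$, and the general case follows by induction. The same holds for $W'_Q$.

Let $M_Q(s)$ be the module $(W_Q\cap\cO^d)/(W'_Q\cap\cO^d)$ with the quotient norms induced by $\|\cdot\|_{w,Q\tau(s)}$. Its rank is $m=\#J$. Since $\cO$ is cocompact in $\prod_wE_w$, an element of norm $\lambda$ lifts to a vector of norm at most $\max(\lambda,\mu_{r'}(Q\tau(s))+O(1))$. Hence
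\begin{equation} \label{eq:blockminima}
\text{the minima of }M_Q(s)\text{ are }Q\Lambda_j(\tau(s))+O(1),\quad j\in J.
\end{equation}

A normed module can be pulled back under $a\mapsto a^{Q'}$: one extends scalars, keeps orthogonal bases orthogonal, and multiplies their norms by $Q'$. The result does not depend on the chosen bases. As $B_w$ has entries in $k$, the pull-back of $M_Q(s)$ is $M_{QQ'}(s)$. By \eqref{eq:blockminima}, $J$ is balanced at $\tau(s)$ if and only if the first and the last minima of the pull-backs of $M_Q(s)$ stay a bounded distance apart. Thus \emph{balancedness depends only on the isometry class of $M_Q(s)$, even up to adding one constant to all the norms.}

\emph{Step 3: finiteness.} Fix $w$ and use the coordinates $B_w\vec x$. Choose a set $I$ of $r$ coordinates for which the weighted Pl\"ucker coordinate of $W_{Q_0}$ is largest at $s_0$. By $(\ast)$ it stays largest near $s_0$. By Cramer's rule, $W_{Q_0}\otimes E_w$ then projects isometrically onto $E_w^I$. Choose $I'\subset I$ in the same way for $W'_{Q_0}$. The quotient is isometric to $E_w^{I\backslash I'}$ by a map which does not depend on $s$. Pulling back, we see that for each $Q\geq Q_0$ the norm of $M_Q(s)$ at $w$ is
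\[ \max_{i\in I\backslash I'}\big(\deg_wy_i-Q\tau_i(s)\big), \]
where the linear forms $y_i$ depend on $Q$ and $w$ only.

Put $s=(\lfloor Qs_0\rfloor+u)/Q$ with $0\leq u\leq1$. Subtract $\lfloor Q\Lambda_r(\tau(s_0))\rfloor$ from all the norms, and multiply the $y_i$ by suitable powers of $T$. The norms take the form
\begin{equation} \label{eq:family}
\max_{i\in I\backslash I'}\big(\deg_wy_i-\eta_i-u\tau_i^1\big),
\end{equation}
where the $\eta_i\in[0,1)$ range over a finite set. By \eqref{eq:blockminima} all the minima are now bounded.

Take $m$ independent elements of bounded norm, and identify their $\cO$-span with $\cO^m\subset M_Q$. In this basis the matrix $Y_w$ of the forms $y_i$ has entries with $\deg_w$ bounded above. The minima of $M_Q$ as a $k[T]$-module are bounded below, so Mahler's theorem gives
\[ \frac N{\#S}\sum_{w\in S}\deg_w\det Y_w-\dim_k(M_Q/\cO^m)\geq-O(1). \]
Hence the index of $\cO^m$ in $M_Q$ is bounded, and so are the matrices $Y_w^{-1}$. Consequently the norms \eqref{eq:family}, $0\leq u\leq1$, depend only on a bounded number of terms in the expansion of $Y_w$. As $k$ is finite, only finitely many families of normed modules arise.

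So there are arbitrarily large $Q<Q'$ which give the same family. The fractional parts $u=\{Qs_0\}$ and $u'=\{Q's_0\}$ are distinct, because $s_0$ is irrational. The common family is balanced at both $u$ and $u'$. By Step 2, $J$ is balanced at $\tau(s)$ for
\[ s=s_0+\frac{u'-u}{Q}\qquad\text{and}\qquad s=s_0-\frac{u'-u}{Q'}\,. \]
These points lie on opposite sides of $s_0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $A$ be the Taylor matrix of $\xi$. We identify $R^d$, $d=n+1$, with the polynomials of degree at most $n$, and we set
\[ \tau(a,h)=(-a,h,\ldots,h),\qquad\tau(s)=\tau(ns,s). \]
For $a,h>0$ the norm of $P$ at $\tau(a,h)$ is $\max(\deg P(\xi)+a,\ \hgt P-h)+O(1)$.

\medskip
\emph{Series of small degree.} Let $\xi$ have degree $n_0+1\leq n+1$. Liouville's inequality says that $\deg P(\xi)\geq-n_0\hgt P-O(1)$ whenever $P(\xi)\neq0$. It gives $w_n^\ast\leq n_0$ and $\widehat w_n\leq n_0$.

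For $n=n_0$ it shows, together with \eqref{eq:mahler}, that all the $L_j(\tau(s))$, $s>0$, are bounded. Then some reduced vector has $\deg P_1(\xi)\geq s-O(1)$, so $w_n^\ast=n_0$ by Lemma \ref{l:roots}. Also $\widehat w_n=1/\widehat\lambda_n=n_0$, by \eqref{eq:uniformexp} below. For $n>n_0$ the exponents $w_n^\ast$ and $\widehat w_n$ cannot be smaller. The exponent $\widehat\lambda_n$ is unchanged, because the higher powers of $\xi$ are $F$-linear combinations of the lower ones.

From now on $\xi$ has degree greater than $n+1$.

\medskip
\emph{Uniform exponents.} The functions $\Lambda_j(\tau(s))/s$ are continuous and invariant under $s\mapsto Qs$. Hence we may define
\[ \varphi=\max_{s>0}\frac{\Lambda_1(\tau(s))}s=\limsup_{s\to\infty}\frac{L_1(\tau(s))}s\,,\qquad
\psi=\min_{s>0}\frac{\Lambda_d(\tau(s))}s=\liminf_{s\to\infty}\frac{L_d(\tau(s))}s\,. \]
The dual norm at $\tau(s)$ equals $\max\big(\deg y_0-ns,\ \max_i\deg(y_0\xi^i-y_i)+s\big)+O(1)$, and its first minimum is $-L_d(\tau(s))$. Therefore
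\begin{equation} \label{eq:uniformexp}
\widehat w_n(\xi)=\frac{n-\varphi}{1+\varphi}\,,\qquad
\widehat\lambda_n(\xi)=\frac{1+\psi}{n-\psi}\,.
\end{equation}
Both exponents are finite by Liouville's inequality.

Let $\varphi$ be attained at $s_0$, and let $J$ be the block at $\tau(s_0)$ containing $1$. Then $\varphi=\Lambda_J(\tau(s_0))/s_0$. This is rational if $s_0$ is rational, and it is zero if $\#J=d$. In the remaining case Lemma \ref{l:balanced} applies, since $\xi$ is hyperquadratic or $d=3$. At the balanced points near $s_0$ we have
\[ \Lambda_J(\tau(s))/s=\Lambda_1(\tau(s))/s\leq\varphi. \]
By $(\ast)$, the left side equals $c+c'/s$ near $s_0$, with $c,c'\in\Q$. Since there are balanced points on both sides of $s_0$, we get $c'=0$ and $\varphi=c$. The same argument with the block containing $d$ shows that $\psi\in\Q$.

\medskip
\emph{Koksma's exponent.} What follows is valid for every $n\geq1$. Let $\varkappa=w_n^\ast(\xi)+1$, so that $2\leq\varkappa<\infty$. Take polynomials $P$ realizing the upper limit in \eqref{eq:kappa}, and for each of them choose $Q$ with $1\leq\hgt P/Q<\#k$. Along a subsequence
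\[ \hgt P/Q\to h_0,\qquad\deg P(\xi)/Q\to-a_0,\qquad\deg P_1(\xi)/Q\to b_0. \]
The limits are finite by Liouville's inequality. They satisfy $a_0+b_0=\varkappa h_0$ and $b_0\leq h_0$, so $a_0\geq h_0>0$. Let $r\geq1$ be the number of indices $j$ with $\Lambda_j(\tau(a_0,h_0))\leq0$, and let $J$ be the block ending at $r$.

For $(a,h)$ near $(a_0,h_0)$ let $\vec v_1,\ldots,\vec v_d$ be a reduced basis for $Q\tau$, where $\tau=\tau(a,h)$. Set
\[ m_j=\deg(A\vec v_j)_2-L_j(Q\tau). \]
Here $(A\vec v_j)_2$ is the derivative of the polynomial $\vec v_j$ at $\xi$. Contract $\vec X_Q=\vec v_1\wedge\ldots\wedge\vec v_r$ with the form $(A\vec x)_2$. By orthogonality, the result has norm $\max_{j\leq r}m_j+\sum_{j\leq r}L_j(Q\tau)$. Computing the same norm in coordinates and using Lemma \ref{l:limit}, we get
\[ \beta(a,h):=\lim_{Q\to\infty}\frac1Q\max_{j\leq r}m_j=h+\max_{I\ni2}(c_I-\tau_I)-\max_I(c_I-\tau_I). \]
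At $Q\tau(a_0,h_0)$ our polynomials $P$ have norm $o(Q)$. So they are combinations of $\vec v_1,\ldots,\vec v_r$, and \eqref{eq:mahler} gives $\beta(a_0,h_0)\geq b_0$. In particular, $\beta$ is finite and piecewise rational near $(a_0,h_0)$.

On the other hand, the polynomial $\vec v_j$ has $\hgt\vec v_j\leq Qh+L_j(Q\tau)+O(1)$, and its value at $\xi$ has degree at most $-Qa+L_j(Q\tau)$. By \eqref{eq:kappa},
\begin{equation} \label{eq:mj}
m_j+Qa\leq\varkappa\big(Qh+L_j(Q\tau)\big)+o(Q).
\end{equation}
Hence $\beta+a\leq\varkappa(h+\Lambda_r)$. At $(a_0,h_0)$ this forces $\Lambda_r=0$ and $\beta=b_0$. So the function
\[ \Psi=\frac{\beta+a}{h+\Lambda_J} \]
equals $\varkappa$ at $(a_0,h_0)$, and \emph{does not exceed $\varkappa$ at the nearby points where $J$ is balanced.}

We claim that $\varkappa$ is rational if $\#J=d$, or $\#J\leq2$, or $\xi$ is hyperquadratic. If $\#J=d$, then $a_0=nh_0$ and $\beta=h$, so $\varkappa=n+1$. Otherwise let $\Pi$ be the smallest rational affine subspace of $\R^2$ containing $(a_0,h_0)$. By $(\ast)$, near this point the restriction of $\Psi$ to $\Pi$ is a quotient of two affine functions with rational coefficients.

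If $\Pi$ is a point, the claim is clear.

If $\Pi$ is a line, Lemma \ref{l:balanced} provides balanced points on both sides. So $\Psi$ is not strictly monotone on $\Pi$. It is therefore constant, and the constant is rational.

If $\Pi=\R^2$, then $\Lambda_J$ vanishes near $(a_0,h_0)$ by $(\ast)$. Each $\Lambda_j$ is non-decreasing in $a$ and non-increasing in $h$, so each $\Lambda_j$ with $j\in J$ is constant there. Thus $J$ is balanced in a whole neighbourhood, and $\Psi$ has a local maximum at $(a_0,h_0)$. Again $\Psi$ is a rational constant.

This proves the claim. For $n=2$ every block has $\#J\leq2$ or $\#J=d$, so statement (i) follows.

\medskip
\emph{Large exponents.} Let $\varkappa>2n$. Replacing $n$ by the least degree with the same exponent, we may assume that $n=1$ or $w_{n-1}^\ast(\xi)<w_n^\ast(\xi)$. By the claim it is enough to show that $r=1$.

Suppose that $r\geq2$, and work at $(a_0,h_0)$. Choose $j\leq r$ with the largest $m_j$. By \eqref{eq:mj} we have $L_j(Q\tau)=o(Q)$. So $G=\vec v_j$ satisfies
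\[ \hgt G\leq Qh_0+o(Q),\qquad\deg G(\xi)\leq-Qa_0+o(Q),\qquad\deg G_1(\xi)\geq Qb_0-o(Q). \]
Take $l\leq r$, $l\neq j$. One of the polynomials $\vec v_l$, $\vec v_l+\vec v_j$, call it $\widetilde G$, satisfies the same three inequalities. Hence $G$ and $\widetilde G$ have roots $\alpha,\widetilde\alpha\in\overline K$ within $q^{-\varkappa Qh_0+o(Q)}$ of $\xi$.

By Lemma \ref{l:roots} and the choice of $n$, these roots have degree exactly $n$ for large $Q$. So $G$ and $\widetilde G$ are irreducible over $F$. They are not proportional, and therefore their resultant is a non-zero element of $R$. This yields
\[ 1\leq|\alpha-\widetilde\alpha|\,H(G)^nH(\widetilde G)^n\leq q^{(2n-\varkappa)Qh_0+o(Q)}, \]
which is impossible for large $Q$. Statement (ii) follows, and the Theorem is proved.

\section{Concerning the remaining cases} \label{sec:remaining}

Let $n\geq3$, and let $\xi$ be algebraic of degree greater than $n+1$ and not hyperquadratic. We have not proved that $\widehat w_n(\xi)$ and $\widehat\lambda_n(\xi)$ are rational. Nor have we proved it for $w_n^\ast(\xi)$ when this exponent is less than $2n-1$.

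The only missing ingredient is Lemma \ref{l:balanced} for blocks of size between $3$ and $n$. For such $\xi$ the cross-ratios of the conjugates are in general transcendental over $\F_q$. The modules $M_Q(s)$ then have to be taken over the infinite constant field $\Omega$, and Step 3 breaks down. We do not know whether the conclusion of the Lemma survives.

\end{document}
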